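\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Local formulae for $2$-Selmer groups of twists and their exceptional sets}
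\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $F$, and let $K/F$ be a quadratic extension. For $F=\Q$ and $E$ with full rational $2$-torsion, Morgan and Paterson showed that $\dim\Sel^2(E_d/K)$ is given by a local formula for $100\%$ of twists $d$, and hence obeys an Erd\H{o}s--Kac law. We treat all $E$, $F$ and $K$. We determine exactly when the formula holds for $100\%$ of twists, the order of magnitude of the number of exceptions, and the limit law of the normalised dimension, which need not be Gaussian. For any abelian variety and any finite extension, we give a necessary and sufficient condition for the $2$-Selmer rank to be determined by local data for $100\%$ of twists.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$, and let $K=F(\sqrt\theta)$ be a quadratic extension. For $d\in F^\times/F^{\times2}$, let $|d|$ be the product of the norms of the primes at which $d$ has odd valuation. We order the twists $E_d$ by $|d|$. Work of Kramer \cite{Kr} gives a local lower bound for $\dim\Sel^2(E_d/K)$, and we ask how often it is attained, that is, how often
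\begin{equation}\label{formula}
\dim\Sel^2(E_d/K)=-\dim\frac{E(F)[2]}{N_{K/F}(E(K)[2])}+\sum_{v}\dim\frac{E_d(F_v)}{N_{K_w/F_v}E_d(K_w)}.
\end{equation}
Here $w$ is any place of $K$ above $v$. When $F=\Q$ and $E[2]\subseteq E(\Q)$, Morgan and Paterson \cite[Theorems 1.1, 1.3 and 8.2]{MP} prove that \eqref{formula} holds, and that $\Gal(K/F)$ acts trivially on the Selmer group, for all but $O(X(\log X)^{-0.0394})$ of the $|d|\le X$. They deduce a normal limit law. We remove both hypotheses and find the true size of the exceptional set.

Put $n=[F(E[2]):F]$ and let $\Delta$ be the discriminant of $E$. If $P\in E(F)$ has order $2$, let $\Delta'$ be the discriminant of $E/\langle P\rangle$. For $n=2$ there is exactly one such $P$. Relations between $\theta,\Delta,\Delta'$ and $-1$ are read in $F^\times/F^{\times2}$. We call $(E,K)$ \emph{special} if
\[\theta=\Delta,\qquad\text{or}\qquad n=2\ \text{ and }\ \Delta'\in\{1,\theta,\Delta\theta\}.\]

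\subsection{Limit laws for $2$-Selmer}
Let $Z_1,Z_2,Z_3$ be independent standard normal variables.

\begin{theorem}\label{A}
If $\theta=\Delta$, and either $n=6$ or $\Delta'=\theta$, then $\dim\Sel^2(E_d/K)$ is bounded in probability. In every other case
\[\frac{\dim\Sel^2(E_d/K)-\mu\log\log|d|}{\sqrt{\log\log|d|}}\]
converges in distribution to a variable $\mathcal Z$. If $(E,K)$ is not special then $\mu=1/n$ and $\mathcal Z=\sqrt{2/n}\,Z_1$. The remaining pairs have $n=2$ and are as follows.
\[\begin{array}{l|l|c|l}
&\text{further conditions}&\mu&\mathcal Z\\\hline
\theta\ne\Delta&\Delta'=1&3/4&\sqrt3\,Z_1/2\\
&\Delta'=\theta&1/2&\max(Z_1,Z_2)\\
&\Delta'=\Delta\theta,\ -1\in\{\Delta,\theta\}&1/2&\max(Z_1,Z_2)\\
&\Delta'=\Delta\theta,\ -1\notin\{\Delta,\theta\}&1/2&\max(Z_1,(Z_1+Z_2)/2)\\\hline
\theta=\Delta&\Delta'=1,\ -1\text{ a square}&1/2&Z_1/\sqrt2\\
&\Delta'=1,\ \theta=-1&1&\sqrt2\,Z_1\\
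&\Delta'=1,\ -1\notin\{1,\theta\}&1/2&(Z_1+Z_2+\max(0,Z_2-Z_3))/2\\
&\Delta'\notin\{1,\theta\},\ -1\in\{\theta,\theta\Delta'\}&0&\sqrt2\max(0,Z_1)\\
&\Delta'\notin\{1,\theta\},\ -1\notin\{\theta,\theta\Delta'\}&0&\max(0,Z_1)/\sqrt2
\end{array}\]
The same statements hold for $\dim\Sha(E_d/K)[2]$.
\end{theorem}

\subsection{The local formula and its exceptional set}
Our main result is the following.

\begin{theorem}\label{B}
Let $\mathcal B_1(X)$ count the $|d|\le X$ for which \eqref{formula} fails. Let $\mathcal B_2(X)$ count those for which $\Gal(K/F)$ acts non-trivially on $\Sel^2(E_d/K)$. If $(E,K)$ is special then $\mathcal B_1(X)\asymp\mathcal B_2(X)\asymp X$. Otherwise
\[\mathcal B_1(X)\asymp\mathcal B_2(X)\asymp\frac{X}{(\log X)^{\kappa}(\log\log X)^{\lambda}},\]
with $\kappa$ and $\lambda$ as follows.
\[\begin{array}{c|l|c|c}
n&&\kappa&\lambda\\\hline
1&\Delta'\notin\{1,\theta\}\text{ for all three }P&3/8&0\\
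1&\Delta'\in\{1,\theta\}\text{ for some }P&1/4&0\\
2&\Delta'=\Delta&1/8&0\\
2&\Delta'\ne\Delta&(5-2\sqrt6)/8&1/2\\
3&&1/8&0\\
6&&1/16&0
\end{array}\]
In particular, each of the two conclusions of Morgan and Paterson holds for $100\%$ of twists if and only if $(E,K)$ is not special.
\end{theorem}

\subsection{Abelian varieties and extensions of any degree}
Let $A/F$ be an abelian variety. Fix a finite set $\Sigma$ of places containing those dividing $2\infty$ and those of bad reduction. Write $p\mid d$ if $p\notin\Sigma$ and $d$ has odd valuation at $p$. For a $G_F$-submodule $T\subseteq A[2]$ put
\[t_T(d)=\sum_{p\mid d}\big(\dim(A/T)(F_p)[2]-\dim A(F_p)[2]\big),\qquad \tau(d)=\max_Tt_T(d).\]
Up to a bounded factor, $2^{t_T(d)}$ is the Tamagawa ratio of the twist of $A\to A/T$.

Call a function of $d$ \emph{local} if, for some finite Galois extension $L/F$ and some finite $\Sigma$, it depends only on the images of $d$ in $F_v^\times/F_v^{\times2}$ for $v\in\Sigma$ and on the number of $p\mid d$ in each Frobenius class of $L/F$. The right-hand side of \eqref{formula} is an example.

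\begin{theorem}\label{C}
For any abelian variety $A/F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\dim\Sel^2(A_d/F)$ agrees with a local function for $100\%$ of $d$.
\item[(ii)] $\dim\Sel^2(A_d/F)-\tau(d)$ is bounded on a set of density one.
\item[(iii)] For $100\%$ of $d$, exactly one $T$ has $t_T(d)=\tau(d)$.
\end{enumerate}
\end{theorem}

Condition (iii) depends only on the Galois module $A[4]$. Taking $A$ to be a Weil restriction covers Selmer groups over any finite extension of $F$. Example \ref{multi} works this out for multiquadratic extensions of degree $2^r$ with $r$ odd.

\subsection{Relation to earlier work}
Smith \cite[Theorem 2.6]{S2} bounds the moments of $\#\Sel^2(A_d/F)/2^{\tau(d)}$ for every $A$, and Koymans--Smith \cite{KS} prove such bounds in far more general families. Hence $\dim\Sel^2(A_d/F)-\tau(d)$ is already known to be bounded in probability, and what is new in Theorem \ref{A} is the local computation of \S\ref{quad}. These bounds do not decide whether an exact formula holds, which is the subject of Theorems \ref{B} and \ref{C}.

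Exact formulae for $100\%$ of $4$-ranks of class groups of biquadratic fields are due to Fouvry--Koymans--Pagano \cite{FKP} and Koymans--Morgan--Smit \cite{KMS}. Like \cite{MP}, they concern modules with trivial Galois action. Paterson \cite{Pa} studies the obstruction to \eqref{formula} as $E$ runs over all elliptic curves over $\Q$.

We do not obtain asymptotic constants in Theorem \ref{B}. Nor do we find the distribution of $\dim\Sel^2(A_d/F)-\tau(d)$ when (iii) fails.

\subsection{Overview of the proofs}
To each Selmer class we attach a submodule, its \emph{span}, which records its ramification. The technical result, Theorem \ref{first}, says that the number of classes of span $W$ has the same weighted averages as $2^{t_W(d)}$, up to constants. This holds even when the averages tend to zero, so it detects rare Selmer classes.

The proof expands the local conditions in characters. The notion of linked variables comes from Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. The description of Selmer groups in \S\ref{explicit} is a version of Smith's ramification sections, classes, symbols and spins \cite[\S3]{S1}, \cite[\S\S5--6]{S2}. Our additional step is to fix the Selmer variable and to discard only the dual variables outside a linear subspace. The terms that remain are non-negative, and they can be bounded from both sides one twist at a time.

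\subsection{Layout of the paper}
After fixing notation in \S\ref{notation}, we set up Selmer structures in \S\ref{structures} and compute them for a Weil restriction in \S\ref{quad}. Counting lemmas are in \S\ref{counting}. In \S\ref{main} we state Theorem \ref{first} and deduce the results above. Its proof occupies \S\ref{explicit} and \S\ref{proof}.

\section{Notation and conventions}\label{notation}

We fix a finite Galois extension $L/F$ with group $\Gamma$. We also fix a finite set $\Sigma$ of places of $F$ containing those dividing $2\infty$ and those ramified in $L$. It is taken so large that every intermediate field has trivial $\Sigma$-class group.

The letters $p,q$ denote primes of $F$ outside $\Sigma$, and $\p,\q$ denote primes of $L$ above them. We put $|\p|=Np$. We fix a Frobenius element $\Fr_\p\in G_F$ above $\p$, with image $\sigma_\p\in\Gamma$. For a class function $t$ on $\Gamma$ we put $t(d)=\sum_{p\mid d}t(\sigma_\p)$. We write $\omega(d)$ for the number of $p\mid d$, and $\omega_{\mathcal C}(d)$ for the number with Frobenius class $\mathcal C$. In particular $\omega_1(d)$ counts those split in $L$.

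A \emph{module} is a finite $\F_2[\Gamma]$-module $M$. We write $M^*$ for its dual, and $M^\sigma$, $M_\sigma$ for the invariants and coinvariants of $\sigma$. The classes in $H^1(F,M)$ unramified outside $\Sigma$ form a finite group $H^1_\Sigma(M)$. The quadratic character of $d$ is $\chi_d\in H^1(F,\F_2)$.

Throughout, $X$ is large, $\ell=\log\log X$, and sums over $d$ are over $|d|\le X$. Implied constants may depend on all fixed data.

\section{Selmer structures}\label{structures}

\subsection{Frobenian structures}
Let $p\mid d$ and $\sigma=\sigma_\p$. In the decomposition group above $\p$, let $\iota$ generate tame inertia and let $\phi_\p$ be a Frobenius element with $\chi_d(\phi_\p)=0$. Local cocycles valued in $M$ factor through $\Gal(F_p^{\rm nr}(\sqrt d)/F_p)\cong\hat\Z\times\Z/2$. So there is an isomorphism, functorial in $M$,
\begin{equation}\label{split}
H^1(F_p,M)\cong M_\sigma\oplus M^\sigma,\qquad\xi\mapsto(\xi(\phi_\p),\xi(\iota)).
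\end{equation}
We call $\xi(\iota)$ the \emph{residue} of $\xi$ at $\p$. Replacing $\p$ by $g\p$ applies $g$ to both coordinates.

\begin{defi}
A \emph{Frobenian structure} on $M$ consists of
\begin{itemize}
\item subspaces $\cL_\sigma\subseteq M_\sigma\oplus M^\sigma$ for $\sigma\in\Gamma$, with $g\cL_\sigma=\cL_{g\sigma g^{-1}}$ and $\cL_1=0\oplus M$;
\item for $v\in\Sigma$, subspaces of $H^1(F_v,M)$ depending only on $d\in F_v^\times/F_v^{\times2}$.
\end{itemize}
The group $\Sel_d(M)\subseteq H^1(F,M)$ is cut out by these conditions at $p\mid d$ and at $\Sigma$, and by the unramified condition elsewhere.

The \emph{span} of a class is the submodule generated by the differences of its residues at all primes of $L$ above the $p\mid d$.
\end{defi}

A module homomorphism carries the span of a class onto the span of its image. The classes of span $0$ in $\Sel_d(M)$ have the form $\xi_0+\chi_d\,m$ with $\xi_0\in H^1_\Sigma(M)$ and $m\in M^\Gamma$, so their number is bounded.

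Submodules, quotients and direct sums inherit Frobenian structures by taking preimages, images and sums. For a submodule $W$, the sequence $\Sel_d(W)\to\Sel_d(M)\to\Sel_d(M/W)$ is exact, and its first map has bounded kernel. We put
\[t_W(\sigma)=\dim\cL_\sigma(W)-\dim W^\sigma .\]

\begin{lemma}\label{tam}
\begin{enumerate}
\item[(i)] For $V\subseteq W\subseteq M$, the submodule $W/V$ of $M/V$ has $t_{W/V}=t_W-t_V$.
\item[(ii)] If $h\colon M\to M'$ maps each $\cL_\sigma$ into $\cL'_\sigma$, then $t_W\le t_{W\cap\ker h}+t_{h(W)}$. In particular $t_V+t_W\le t_{V\cap W}+t_{V+W}$ for all submodules $V,W$.
\item[(iii)] Give $M^*$ the dual local conditions. Then
\[\dim\Sel_d(W)=t_W(d)+\dim\Sel_d(M^*/W^\perp)+O(1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\subseteq W$ there is an exact sequence
\[0\to V^\sigma\to W^\sigma\to(W/V)^\sigma\to\cL_\sigma(V)\to\cL_\sigma(W)\to H^1(F_p,W/V).\]
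So the image of the last map has dimension $\dim(W/V)^\sigma+t_W(\sigma)-t_V(\sigma)$. Taking $V=W\cap\ker h$ gives the first claim of (ii). The cohomology sequence of $0\to W\to M\oplus W/V\to M/V\to0$ shows that this image is all of $\cL_\sigma(W/V)$, which gives (i). The second claim of (ii) follows with $M'=M/V$. Part (iii) is the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}.
\end{proof}

\subsection{Abelian varieties}
Let $A/F$ be an abelian variety and $M=A[2]$. We take $L\supseteq F(A[4],A^\vee[4])$, and we put the bad primes in $\Sigma$.

If $p\mid d$ then $\iota$ acts as $-1$ on $A_d[2^\infty]$. Thus $A_d(F_p)[2^\infty]=M^\sigma$, and this group maps isomorphically onto $A_d(F_p)/2A_d(F_p)$. Evaluating Kummer cocycles at $\phi_\p$ and $\iota$, we find that the Kummer image is
\[\cL_\sigma=\{(\partial_\sigma x,x):x\in M^\sigma\},\qquad\partial_\sigma x=(\sigma-1)\tilde x,\]
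where $\tilde x\in A[4]$ and $2\tilde x=x$. So $\Sel^2(A_d/F)=\Sel_d(M)$ for a Frobenian structure. By Tate duality, the dual structure is the one attached to $A^\vee$.

Let $\bar T$ be the image in $M_\sigma$ of a submodule $T$. Then
\begin{equation}\label{tT}
t_T(\sigma)=\dim\{x\in T^\sigma:\partial_\sigma x\in\bar T\}-\dim\bar T=\dim(A/T)[2]^\sigma-\dim A[2]^\sigma.
\end{equation}
The first equality follows from \eqref{split}. The second holds because $\cL_\sigma(T)$ is the cokernel of $A_d(F_p)\to(A/T)_d(F_p)$. So $t_T(d)$ is the function of the introduction. Since $A^\vee/T^\perp$ is dual to $A/T$, we also have
\begin{equation}\label{perp}
t_{T^\perp}=t_T .
\end{equation}

\section{$2$-Selmer groups over quadratic extensions}\label{quad}

\subsection{The Weil restriction}
Let $A=\operatorname{Res}_{K/F}E$, which is principally polarised. Then $M=E[2]^2$, and elements outside $G_K$ exchange the two factors. By Shapiro's lemma $\Sel_d(M)=\Sel^2(E_d/K)$. The action of $\Gal(K/F)$ is induced by the swap $\gamma$ of the factors.

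Let $T_2=\ker(1+\gamma)$ be the diagonal and put $C_d=\Sel_d(M/T_2)$. The maps $T_2\to M\to M/T_2$ induce restriction and corestriction. Kramer's results, in the form of \cite[Lemmas 4.3, 4.5 and 4.6]{MP}, hold over any number field. They show that the left side of \eqref{formula} exceeds the right side by
\[\dim C_d+\dim\operatorname{im}\big(\Sel_d(M)\to C_d\big).\]
Hence \emph{\eqref{formula} holds if and only if $C_d=0$, and in that case the Galois action is trivial}.

We have $A/T_2\cong E\times E_\theta$. By \eqref{tT}, $t_{T_2}(\sigma)$ is $0$ if $\sigma$ fixes $K$, and is $2\dim E[2]^\sigma-\dim E[2]^{\sigma^2}$ otherwise. Therefore
\begin{equation}\label{diag}
t_{T_2}(\sigma)=2\ \text{ if $\sigma$ fixes $E[2]$ but not $K$},\qquad t_{T_2}(\sigma)=0\ \text{ otherwise}.
\end{equation}
The first case has density $1/(2n)$ if $\theta\ne\Delta$, and it does not occur if $\theta=\Delta$.

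\subsection{Curves with a point of order two}
Let $P\in E(F)$ have order $2$. Let $\eta$ be the endomorphism of $E[2]$ with kernel and image $\langle P\rangle$, and put $s=1+\eta$. Define submodules
\[T_1=\langle(P,P)\rangle,\qquad T_3=\langle P\rangle^2,\qquad T_4=\{(m,sm):m\in E[2]\},\]
and write $t_i=t_{T_i}$. Let $a,b,c,e\in\{0,1\}$ be the values at $\sigma$ of $\chi_\Delta,\chi_{\Delta'},\chi_\theta,\chi_{-1}$.

\begin{lemma}\label{table}
The integers $t_i(\sigma)$ are as follows.
\[\begin{array}{c|cccc}
(a,c)&t_1&t_2&t_3&t_4\\\hline
(0,0)&-b&0&-2b&-2b-(1-b)e\\
(1,0)&1-b&0&2-2b&0\\
(0,1)&1&2&0&0\\
(1,1)&1-b&0&0&(1-b)(1+e)
\end{array}\]
\end{lemma}

\begin{proof}
Choose a basis of $E[4]$ whose first vector doubles to $P$. Then $\sigma$ acts by a matrix $\tilde\sigma=\left(\begin{smallmatrix}\alpha&\beta\\2b&\alpha'\end{smallmatrix}\right)$ of determinant $(-1)^e$, with $\beta\equiv a\bmod2$.

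Suppose $a=c=0$. Then $\partial_\sigma$ acts on both factors by $D=(\tilde\sigma-1)/2$. This matrix has lower left entry $b$ and trace $e$, so $Ds+sD=b+e\eta$. By \eqref{tT}, $-t_T(\sigma)$ is the rank of $\partial_\sigma\colon T\to M/T$. This gives the first row.

In the other cases $1+\sigma$ identifies $M_\sigma$ with $M^\sigma$. For $(a,c)=(1,0)$ we have $M^\sigma=T_3$, and $\partial_\sigma$ is the scalar $b$. For $c=1$, $M^\sigma$ is $T_2$ if $a=0$ and $T_4$ if $a=1$. Identify it with $E[2]$ by the first coordinate. Then $\partial_\sigma=(\tilde\sigma^2-1)/2$, which is $0$ if $a=0$ and $b+(1+b+e)\eta$ if $a=1$.

In these three cases $\partial_\sigma$ preserves $T_1$. A plane $T_i\ne M^\sigma$ has $T_i^\sigma=\bar T_i=T_1$, so $t_i(\sigma)=0$. For $T\subseteq M^\sigma$ we have $t_T(\sigma)=\dim\ker(\partial_\sigma|T)$. This gives the other rows.
\end{proof}

\begin{lemma}\label{maxima}
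If $n=2$ then $\tau(d)=\max(0,t_1(d),\dots,t_4(d))$. If $n=6$ and $\theta=\Delta$ then $\tau(d)=0$.
\end{lemma}

\begin{proof}
If $n=2$ and $\theta\neq\Delta$, then $M$ is the regular representation of $(\Z/2)^2$. Its submodules are $0$, $T_1,\dots,T_4$, $T_1^\perp$ and $M$, and we use \eqref{perp}.

If $n=2$ and $\theta=\Delta$, then $M$ is free of rank two over $\F_2[\Gal(K/F)]$, with invariants $T_4$. Up to orthogonal complements, the further submodules are the free planes and the other two lines in $T_4$. Free planes have $t_T\le0$ by \eqref{tT}. For a line $T\subset T_4$ we have $t_T(\sigma)\le c$. We have $t_T(\sigma)=c-1$ when $b=1$, since $1$ and $1+\eta$ are invertible. So $t_T\le c-b=t_1$.

If $n=6$ and $\theta=\Delta$, then $M$ is semisimple, as $E[2]$ is a simple projective $\F_2[S_3]$-module. Thus $\dim\bar T=\dim T^\sigma$, and $t_T\le0$ for all $T$.
\end{proof}

\section{Counting quadratic twists}\label{counting}

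\subsection{The Erd\H{o}s--Kac theorem}

\begin{lemma}\label{EK}
Let $\delta_{\mathcal C}=\#\mathcal C/\#\Gamma$. The variables $(\omega_{\mathcal C}(d)-\delta_{\mathcal C}\ell)/\sqrt{\delta_{\mathcal C}\ell}$ converge jointly to independent standard normal variables. In particular, for a non-zero real class function $t$, $|t(d)|\to\infty$ in probability.
\end{lemma}

\begin{proof}
This is standard; compare \cite{GS,KLO}. The ideal of odd valuation defines a constant-to-one map from twists onto the squarefree ideals whose class is a square. Counting these, the proportion of $|d|\le X$ divisible by distinct primes $p_1,\dots,p_k$ is $\prod(Np_i+1)^{-1}+O(X^{-c}\prod Np_i)$ for some $c>0$. The method of moments and Chebotarev's theorem then handle the primes of norm at most $X^{1/\log\ell}$. The other primes contribute $O(\log\ell)$.
\end{proof}

\subsection{Types of primes}
Let $F_\sigma$ be the fixed field of $\sigma\in\Gamma$. In $\prod_{v\mid\Sigma}F_{\sigma,v}^\times/F_{\sigma,v}^{\times2}$, fix a complement to the image of the $\Sigma$-units. If $\sigma_\p=\sigma$, the prime of $F_\sigma$ below $\p$ has degree one over $F$ and is inert in $L$. Choose a generator $\pi_\p$ for it in the $\Sigma$-integers whose image $h_\p$ lies in that complement. The \emph{type} of $\p$ is the pair $(\sigma_\p,h_\p)$.

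Let $L_\sigma$ be the compositum of $L$ with the maximal exponent $2$ extension of $F_\sigma$ unramified outside $\Sigma$. By class field theory, the primes of a given type correspond to the primes of $F_\sigma$, of degree one over $F$, with a given Frobenius in the abelian extension $L_\sigma/F_\sigma$.

Put $w_\p=1/\#\{\p'\mid p\}$. Counted with these weights, each type $j$ that occurs has a density $\delta_j>0$, and $\sum_j\delta_j=1$.

A \emph{marking} of $d$ is a set $S$ containing one prime $\p$ above each $p\mid d$. Put $w_S=\prod w_\p$ and $|S|=\prod|\p|$. The weights $w_S$ of the markings of $d$ sum to $1$. Each set $S$ of primes above distinct $p$ marks exactly $\#H^1_\Sigma(\F_2)$ twists, all with $|d|\asymp|S|$. Call $S$ \emph{even} if the number of its primes of each type is divisible by $4$. Let $\ev(d)$ be the total weight of the even markings of $d$.

\subsection{Moderate weights}
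A positive function $f(d)$ is \emph{moderate} if $\log f$ is a Lipschitz function of the vector $(\omega_{\mathcal C}(d))_{\mathcal C}$. We also view $f$ as a function of the vector $\mathbf n=(n_j)$ of the numbers of primes of each type. Let $\nu=(\nu_j)$ be independent Poisson variables with means $\delta_j\ell$. Let $\omega_{\le Y}(d)$ count the $p\mid d$ with $Np\le Y$.

\begin{lemma}\label{poisson}
Let $f$ be moderate.
\begin{enumerate}
\item[(i)] $\sum_df(d)\asymp\sum_df(d)\ev(d)\asymp X\,\mathbb Ef(\nu)$.
\item[(ii)] Given $C>1$ and $0<\vartheta<1$, there is $\epsilon>0$ such that, with $Y=\exp((\log X)^\epsilon)$,
\[\sum_df(d)\,C^{\omega_{\le Y}(d)}\vartheta^{\omega_1(d)}=o\Big(\sum_df(d)\Big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(\mathbf n)$ be the total weight of the pairs $(d,S)$ with $|d|\le X$ and type vector $\mathbf n$. Put $H(\mathbf n)=\prod_j(\delta_j\ell)^{n_j}/n_j!$, so that $\Pr(\nu=\mathbf n)=H(\mathbf n)/\log X$. Fix $B>1$. We claim that $m(\mathbf n)\ll X\Pr(\nu=\mathbf n)$ if all $n_j\le B\ell$, and that the reverse bound holds in the box $\ell/B\le n_j\le B\ell$.

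By Mertens' estimate for each type, $\sum w_S/|S|\ll H(\mathbf n)$, the sum being over the relevant $S$. Also $\log X\le X/|S|+\sum_{\p\in S}\log|\p|$. Chebyshev's bound therefore gives
\[m(\mathbf n)\log X\ll XH(\mathbf n)+X\sum_{j:\,n_j>0}H(\mathbf n-\mathbf e_j)\ll XH(\mathbf n).\]

For the reverse bound, choose all but one of the primes independently from the range $y<|\p|\le X^{1/y}$, with probability proportional to $w_\p/|\p|$ within each type. The expected number of pairs above a common $p$ is $O(1/y)$. The expected logarithm of the product of the norms is $O((\log X)/y)$. So for a large constant $y$, with probability at least $1/2$ we get a set $S'$ of primes above distinct $p$ with $|S'|\le X^{1/3}$. Hence $\sum w_{S'}/|S'|\gg H(\mathbf n)$ over such $S'$. The last prime can be chosen with norm above $X^{1/2}$ in $\gg X/(|S'|\log X)$ ways. This proves the claim.

Now consider the masses $f(\mathbf n)\Pr(\nu=\mathbf n)$. The ratio of the masses at $\mathbf n+\mathbf e_j$ and at $\mathbf n$ is $\asymp\ell/(n_j+1)$. So for large $B$, the complement of the box carries a fraction $O((\log X)^{-c})$ of the total, for some $c>0$. Inside the box, the vectors divisible by $4$ carry a positive fraction. The twists with $\omega(d)>B\ell$ contribute at most $2^{-B\ell}\sum_d f(d)2^{\omega(d)}$. For large $B$ this is $O(X/\log X)$, whereas $\mathbb Ef(\nu)\ge f(\mathbf 0)/\log X$. This proves (i).

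Applying (i) to $f\vartheta^{\omega_1}$, and using that $\omega_1\ge\ell/B$ in the box, we get $\sum f\vartheta^{\omega_1}\ll(\log X)^{-c'}\sum f$ for some $c'>0$. If $f\ll C_1^{\omega}$, an Euler product bound gives $\sum fC^{r\omega_{\le Y}}\ll X(\log X)^{C_1+C_1C^r\epsilon}$. Take $\epsilon=C^{-r}$. By H\"older's inequality, the sum in (ii) is
\[\le\Big(\sum f\vartheta^{\omega_1}\Big)^{1-1/r}\Big(\sum fC^{r\omega_{\le Y}}\Big)^{1/r}\ll(\log X)^{-c'(1-1/r)+(2C_1+1)/r}\sum f.\]
Taking $r$ large proves (ii).
\end{proof}

\section{Main results}\label{main}

Let $M$ carry a Frobenian structure. For a submodule $W$, let $N_W(d)$ be the number of classes of span $W$ in $\Sel_d(M)$. The following theorem is proved in \S\S\ref{explicit}--\ref{proof}.

\begin{theorem}\label{first}
For every moderate $f$ and every submodule $W$,
\[\sum_df(d)N_W(d)\asymp\sum_df(d)2^{t_W(d)}.\]
Moreover, there is $c>0$ such that for every set $\mathcal H$ whose indicator function is local with respect to $L$ and $\Sigma$,
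\begin{equation}\label{refined}
\sum_{d\in\mathcal H}f(d)N_W(d)\ge c\sum_{d\in\mathcal H}f(d)2^{t_W(d)}\ev(d)-o\Big(\sum_df(d)2^{t_W(d)}\Big).
\end{equation}
\end{theorem}

The next corollary is deduced by the second moment method, much as for subgraphs of a random graph.

\begin{cor}\label{prob}
Put $\rho_W(d)=\min_{V\subseteq W}2^{t_W(d)-t_V(d)}$. For every moderate $f$,
\[\sum_{d:\,N_W(d)>0}f(d)\asymp\sum_df(d)\rho_W(d).\]
\end{cor}

\begin{proof}
The weights $f_V=f\rho_W2^{t_V-t_W}$, for $V\subseteq W$, are moderate, and their sum is at least $f$. A class of span $W$ maps to a class of span $W/V$ in $\Sel_d(M/V)$. By Theorem \ref{first} and Lemma \ref{tam}(i), the left side is at most $\sum_V\sum_df_VN_{W/V}\ll\sum_df\rho_W$.

For the lower bound put $h=\rho_W2^{-t_W}$, so that $\sum fhN_W\asymp\sum f\rho_W$. A pair of classes of span $W$ is a class in $\Sel_d(M^2)$ whose span $U\subseteq W^2$ projects onto $W$. Lemma \ref{tam}(ii) gives $2^{t_U}\le2^{t_W}/h$, so $\sum fh^2N_W^2\ll\sum f\rho_W$. Now apply Cauchy--Schwarz.
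\end{proof}

For $M=A[2]$, Lemma \ref{tam}(ii) gives $t_U(d)\le k\tau(d)$ for all $U\subseteq M^k$. With Theorem \ref{first} and Lemma \ref{tam}(iii), we recover for fixed $k$ the bounds of Smith \cite[Proposition 2.5, Theorem 2.6]{S2}:
\begin{equation}\label{tight}
\dim\Sel^2(A_d/F)\ge\tau(d)-O(1),\qquad\sum_d\big(2^{-\tau(d)}\#\Sel^2(A_d/F)\big)^k\ll_kX.
\end{equation}

\subsection{Proof of Theorem \ref{B}}
Use the notation of \S\ref{quad}. For a non-zero submodule $W$ of $M/T_2\cong E[2]$, with preimage $\tilde W$, put $u_W=t_{\tilde W}-t_{T_2}$. Set
\[\Theta(X)=\sum_{W\ne0}\sum_d\min(1,2^{u_W(d)}).\]
We know that $\mathcal B_2\le\mathcal B_1$. We show that $\mathcal B_1\ll\Theta\ll\mathcal B_2$, and then evaluate $\Theta$. By \eqref{diag} and Lemma \ref{poisson}, the term $W=E[2]$ is $\asymp X$ if $\theta=\Delta$, and $\asymp X(\log X)^{-3/(8n)}$ otherwise.

\emph{Upper bound.} We may assume $\theta\ne\Delta$. By Corollary \ref{prob}, $C_d$ contains a class of non-zero span for $O(\Theta)$ twists. It remains to treat the finitely many non-zero pairs $(\xi_0,m)$ for which $\xi_0+\chi_dm$ may lie in $C_d$.

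Let $p\mid d$ split in $F(E[2])$. If $p$ is inert in $K$, the local condition for $C_d$ is zero, by \eqref{diag} and Lemma \ref{tam}(i). If $p$ splits in $K$, it is the Kummer image of $E_d$, which contains no non-zero unramified class. So if $m\ne0$, then $d$ avoids a Chebotarev set of primes of density $1/(2n)$.

If $m=0$, then $\xi_0$ restricts to a non-zero homomorphism over $F(E[2])$, because $H^1(H,\F_2^2)=0$ for every $H\le\mathrm{GL}_2(\F_2)$. So $d$ again avoids a Chebotarev set of density at least $1/(2n)$. Enlarge $L$, and apply Lemma \ref{poisson} with weight $1/4$ for each prime in the set. The number of such $d$ is $\ll X(\log X)^{-3/(8n)}\ll\Theta$.

\emph{Lower bound.} If $\xi$ has span $U\not\subseteq T_2$, then $(1+\gamma)\xi$ has non-zero span, so the Galois action is non-trivial. By Corollary \ref{prob}, $\mathcal B_2\gg\sum_{U\not\subseteq T_2}\sum_d\rho_U(d)$.

Fix $d$. By Lemma \ref{tam}(ii) there is a largest $T$ with $t_T(d)=\tau(d)$. It contains $T^\perp$ by \eqref{perp}, so $\dim T\ge2$. If $T\ne T_2$, then $T\not\subseteq T_2$ and $\rho_T(d)=1$. If $T=T_2$, then $\rho_{\tilde W}(d)=2^{u_W(d)}$ for every $W$. Thus $\mathcal B_2\gg\Theta$.

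\emph{Evaluation.} It remains to treat $W=\langle P\rangle$ with $\theta\ne\Delta$. Here $\tilde W=T_1^\perp$, so $u_W=t_1-t_2$. By Lemma \ref{table}, $u_W(\sigma)$ is $1$ if $(a,b)=(1,0)$, is $-1$ if $a=0$ and $(b,c)\ne(0,0)$, and is $0$ otherwise. The densities $\alpha_\pm$ of the values $\pm1$ are as follows.
\[\begin{array}{c|cc|cccc}
n&1&1&2&2&2&2\\
\Delta'&1,\theta&\text{other}&1&\theta,\Delta\theta&\Delta&\text{other}\\\hline
\alpha_+&0&0&1/2&1/4&0&1/4\\
\alpha_-&1/2&3/4&1/4&1/4&1/4&3/8
\end{array}\]
The term $W$ is $\asymp X\,\mathbb E\min(1,2^{\nu_+-\nu_-})$, where $\nu_\pm$ are independent Poisson variables with means $\alpha_\pm\ell$. This is $\asymp X$ if $\alpha_+\ge\alpha_-$, and $\asymp X(\log X)^{-\alpha_-/2}$ if $\alpha_+=0$.

For the last column, let $\nu',\nu''$ be independent Poisson variables with mean $\sqrt{\alpha_+\alpha_-}\,\ell$. Then
\[\Pr(\nu_+-\nu_-=k)=e^{-(\sqrt{\alpha_-}-\sqrt{\alpha_+})^2\ell}\,(2/3)^{k/2}\Pr(\nu'-\nu''=k).\]
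The last probability is $O(\ell^{-1/2})$ uniformly in $k$, and $\asymp\ell^{-1/2}$ at $k=0$. The series $\sum_{k\in\Z}\min(1,2^k)(2/3)^{k/2}$ converges. So the term is $\asymp X(\log X)^{-(5-2\sqrt6)/8}\ell^{-1/2}$. Comparing with the term $W=E[2]$ gives the theorem. \qed

\subsection{Proof of Theorem \ref{A}}
For non-special pairs, the table above shows that $u_W$ has negative mean for every $W\ne0$. For $100\%$ of $d$ it follows, using \eqref{perp}, that $t_{T+T_2}(d)$ and $t_{T\cap T_2}(d)$ are at most $t_{T_2}(d)$ for all $T$. Then $\tau(d)=t_{T_2}(d)$ by Lemma \ref{tam}(ii). Now apply \eqref{tight}, \eqref{diag} and Lemma \ref{EK}.

For special pairs, it suffices by \eqref{tight} to find the law of $\tau$. We use Lemmas \ref{table} and \ref{maxima}. By Lemma \ref{EK} we may ignore any $t_i$ whose mean is not maximal.

Suppose $\theta\ne\Delta$. Let $n_{ac}$ count the $p\mid d$ with given $(a,c)$; each such set of primes has density $1/4$.
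\begin{itemize}
\item If $\Delta'=1$, then $t_1=n_{10}+n_{01}+n_{11}$ has mean $3/4$. The other means are at most $1/2$.
\item If $\Delta'=\theta$, then $t_1=n_{10}+n_{01}$, $t_2=2n_{01}$, $t_3=2n_{10}$ and $t_4\le0$.
\item If $\Delta'=\Delta\theta$, then $t_1=n_{01}+n_{11}$, $t_2=2n_{01}$ and $t_3=0$. If $e=a$ or $e=c$ identically, then $t_4=2n_{11}$. Otherwise $t_4$ has mean less than $1/2$.
\end{itemize}

Suppose $\theta=\Delta$. If $n=6$ then $\tau=0$. If $n=2$ then $a=c$, $t_1(\sigma)=a-b$, and $t_2,t_3\le0$.
\begin{itemize}
\item If $\Delta'=\theta$, then all $t_i\le0$, so $\tau=0$.
\item If $\Delta'=1$, then $t_4(\sigma)=a+e(2a-1)$. So $t_4=t_1$ if $-1$ is a square, and $t_4=2t_1$ if $\theta=-1$. Otherwise let $n'_{ae}$ count the $p\mid d$ with given $(a,e)$. Then $\tau=n'_{10}+n'_{11}+\max(0,n'_{11}-n'_{01})$.
\item If $\Delta'\notin\{1,\theta\}$, then $t_1$ has mean $0$ and mean square $1/2$. If $-1\in\{\theta,\theta\Delta'\}$, then $t_4=2t_1$. Otherwise $t_4$ has negative mean.
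\end{itemize}

Lemma \ref{EK} now gives the table. Finally, the rank of $E_d(K)=A_d(F)$ is bounded on average by \cite[Theorem 1.1]{S2}. So $\dim\Sel^2(E_d/K)-\dim\Sha(E_d/K)[2]$ is bounded in probability. \qed

\subsection{Proof of Theorem \ref{C}}
Let $M=A[2]$. By Lemma \ref{EK}, each $|t_T(d)-t_{T'}(d)|$ either vanishes identically or tends to infinity in probability. In particular (ii) and (iii) are unaffected by enlarging $L$ and $\Sigma$.

\emph{Assume (iii).} For $T\subsetneq T'$, apply Corollary \ref{prob} to $T'/T\subseteq M/T$ with $f=2^{t_T-\tau}$. The number of $d$ with $t_T(d)=\tau(d)$ and $N_{T'/T}(d)>0$ is
\[\ll\sum_d2^{\min(t_T(d),t_{T'}(d))-\tau(d)}=o(X).\]
By \eqref{perp} the same argument applies to $A^\vee$. So for $100\%$ of $d$, with $T$ the maximiser, all classes in $\Sel_d(M/T)$ and in $\Sel_d(M^*/T^\perp)$ have span $0$. These groups are then bounded, and Lemma \ref{tam}(iii) gives (ii).

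Fix such a $d$ and a marking. Let $\cV\subseteq H^1(F,M)$ consist of the classes unramified outside $\Sigma$ and the $p\mid d$. Let $\cV'$ be the direct sum of the dual local conditions at these places. Then $\Sel_d(M)$ is the left kernel of the sum of the Tate pairings on $\cV\times\cV'$. Let $\cV_T\subseteq\cV$ consist of the classes with span in $T$. Let $\cV'_T\subseteq\cV'$ consist of the elements whose residues, at all primes of $L$ above the $p\mid d$, are congruent to each other modulo $T^\perp$.

We have $\Sel_d(M)\subseteq\cV_T$. By Poitou--Tate duality, an element of the annihilator $\cV_T^\perp$ reduces modulo $T^\perp$ to the localisation of a class in $\Sel_d(M^*/T^\perp)$. So $\cV_T^\perp\subseteq\cV'_T$, and
\[\dim\Sel_d(M)=\dim\cV_T-\dim\cV'+\dim(\cV_T^\perp\cap\cV'_T).\]
By Corollary \ref{restricted} below, the right side is determined by $T$, the types of the marked primes, and the images of $d$ at $\Sigma$. Let $L'/F$ be a finite Galois extension containing all $L_\sigma$. Two twists with the same Frobenius counts in $L'$ have the same $T$, and they have markings with the same types. This proves (i).

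\emph{Assume that (iii) fails.} By Lemma \ref{tam}(ii), there are $T'\subsetneq T$ which are both maximisers on a set of positive upper density. By Lemma \ref{EK}, $t_{T'}=t_T$ identically, and $\mathcal G=\{d:t_T(d)=\tau(d)\}$ has positive density. The function $2^{t_T-\tau}$ differs from the indicator of $\mathcal G$ by $o(1)$ on average. So Lemma \ref{poisson} gives $\sum_{d\in\mathcal G}\ev(d)\gg X$.

Put $D(d)=\dim\Sel_d(M)-\tau(d)$, and suppose that (i) or (ii) holds. In case (i), we take $L$ and $\Sigma$ large enough for the given local function. There is then a local set $\mathcal H\subseteq\mathcal G$ with $\sum_{d\in\mathcal H}\ev(d)\gg X$, on which $D$ is bounded outside a set of density zero. In case (ii), take $\mathcal H=\mathcal G$. In case (i), remove from $\mathcal G$ the $d$ at which the local function exceeds $\tau(d)+k_0$. By \eqref{tight}, these have arbitrarily small upper density for large $k_0$.

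Apply \eqref{refined} to $W=T^k\subseteq M^k$ with $f=2^{-k\tau}$. This gives $\sum_{d\in\mathcal H}fN_W\gg X$, while \eqref{tight} gives $\sum_df^2N_W^2\ll X$. So for a positive proportion of $d\in\mathcal H$ there is a tuple $(\xi_1,\dots,\xi_k)\in\Sel_d(M)^k$ of span $T^k$. Every non-trivial combination of the $\xi_i$ has span $T$. Hence they are independent modulo the image of $\Sel_d(T')$. By Lemma \ref{tam}(iii), $D(d)\ge k-O(1)$, with an implied constant independent of $k$. For large $k$ this is a contradiction. \qed

\begin{example}\label{multi}
Let $E[2]\subseteq E(F)$, and let $K'/F$ have Galois group $G\cong(\Z/2)^r$ with $r$ odd. For $A=\operatorname{Res}_{K'/F}E$ we have $M=E[2]\otimes\F_2[G]$. Let $I$ be the augmentation ideal.

If $\sigma$ has image $g\ne1$ in $G$, then $\partial_\sigma=0$ as in Lemma \ref{table}, so $t_T(\sigma)=\dim T-2\dim(1+g)T$. The maximisers of the sum of these numbers over $g\neq1$ are closed under sum and intersection. So the largest and smallest are stable under $\mathrm{GL}(E[2])\times\operatorname{Aut}G$. Each $I^j/I^{j+1}\cong\wedge^jG$ is irreducible, so by Nakayama's lemma both have the form $E[2]\otimes I^j$.

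For $T=E[2]\otimes I^j$ we get $t_T(\sigma)=2\binom{r-1}{j-1}$, which is maximal only at $j=(r+1)/2$. When $g=1$, we have $t_T(\sigma)=0$ for this $T$, and $t_T(\sigma)\le0$ for all $T$. So (iii) holds. Thus, for $100\%$ of $d$, $\dim\Sel^2(E_d/K')$ is a local function of the form
\[2\binom{r-1}{(r-1)/2}\,\#\{p\mid d:\ p\text{ not totally split in }K'\}+O(1).\]
\end{example}

\section{Explicit local conditions}\label{explicit}

\subsection{Classes with prescribed residues}
For a module $N$, a prime $\p$ with $\sigma_\p=\sigma$, and $x\in N^\sigma$, put
\[c_\p(x)=\operatorname{cor}_{F_\sigma/F}(\chi_{\pi_\p}\,x)\in H^1(F,N).\]
This is linear in $x$ and functorial in $N$. Its restriction to $L$ is $\sum_{g\in\Gamma/\langle\sigma\rangle}\chi_{g\pi_\p}\,gx$. So it is unramified outside $\Sigma\cup\{p\}$, and it has residue $x$ at $\p$. By the double coset formula, its localisations at $\Sigma$ depend only on $x$ and the type of $\p$.

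Let $S$ be a marking of $d$. The character $\chi_d$, and any $\xi\in H^1(F,M)$ unramified outside $\Sigma$ and the $p\mid d$, can be written uniquely as
\[\chi_d=\chi_0+\sum_{\p\in S}c_\p(1),\qquad\xi=\xi_0+\sum_{\p\in S}c_\p(x_\p),\]
with $\chi_0\in H^1_\Sigma(\F_2)$ and $\xi_0\in H^1_\Sigma(M)$. We identify $\xi$ with $(\xi_0,\mathbf x)$.

\subsection{The conditions as a character sum}
Let $R_\sigma\subseteq M^\sigma$ be the projection of $\cL_\sigma$. Let $R'_\sigma\subseteq(M^*)^\sigma$ be the annihilator of $\cL_\sigma\cap M_\sigma$. Choose a linear map $\partial_\sigma\colon R_\sigma\to M_\sigma$ with $(\partial_\sigma x,x)\in\cL_\sigma$. Then
\begin{equation}\label{ratio}
\#R_\sigma/\#R'_\sigma=2^{t_M(\sigma)},\qquad R_1=M,\qquad R'_1=M^*,\qquad\partial_1=0.
\end{equation}
We use the subscript $\p$ for $\sigma_\p$, and we put $\cY=\prod_{\p\in S}R'_\p$. For $\mathbf x\in\prod R_\p$, the indicator that $\xi$ satisfies the conditions at all $p\mid d$ is
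\begin{equation}\label{fourier}
\frac1{\#\cY}\sum_{\mathbf y\in\cY}(-1)^{B(\xi,\mathbf y)},\qquad B(\xi,\mathbf y)=\sum_{\q\in S}\langle\xi(\phi_\q)+\partial_\q x_\q,y_\q\rangle.
\end{equation}
We have $\xi(\phi_\q)=\xi(\Fr_\q)+\chi_d(\Fr_\q)x_\q$. Therefore $B=\sum_\q a(\q)+\sum_{\p,\q}b(\p,\q)$, where
\begin{align*}
a(\q)&=\langle\xi_0(\Fr_\q)+\chi_0(\Fr_\q)x_\q+\partial_\q x_\q,\,y_\q\rangle,\\
b(\p,\q)&=\langle c_\p(x_\p)(\Fr_\q)+c_\p(1)(\Fr_\q)x_\q,\,y_\q\rangle.
\end{align*}

The \emph{colour} of $\p$ consists of its type, $x_\p$ and $y_\p$. Two coloured primes $\p,\q$, possibly equal, are \emph{linked} if
\[\langle gx_\p+x_\q,\ gy_\p+y_\q\rangle\ne0\quad\text{for some }g\in\Gamma.\]
This relation is symmetric.

\begin{lemma}\label{recip}
\begin{enumerate}
\item[(i)] $a(\q)$ depends only on $\xi_0$, $\chi_0$ and the colour of $\q$.
\item[(ii)] For $p\ne q$, the sum $b(\p,\q)+b(\q,\p)$ equals $\psi_\p(\Fr_\q)$ plus a function of the two colours. Here $\psi_\p\in H^1(F_{\sigma_\q},\F_2)$ depends only on $\p$ and the colours, and is unramified outside $\Sigma\cup\{p\}$. It is ramified above $p$ if $\p$ and $\q$ are linked, and it is zero otherwise.
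\item[(iii)] If $\p$ is not linked to itself, then $b(\p,\p)$ depends only on its colour.
\end{enumerate}
\end{lemma}

\begin{proof}
At $q$, the Tate pairing of an unramified class $u$ with a class of residue $y$ is $\langle u(\Fr_\q),y\rangle$. So global reciprocity for $\xi_0\cup c_\q(y_\q)$ and $\chi_0\cup c_\q(1)$ gives (i).

For (ii), reciprocity shows that the two expressions
\[\langle c_\q(x_\q)(\Fr_\p),y_\p\rangle+\langle x_\q,c_\p(y_\p)(\Fr_\q)\rangle,\qquad c_\q(1)(\Fr_\p)+c_\p(1)(\Fr_\q)\]
are sums of invariants at $\Sigma$. Hence they depend only on the colours. Let $N=\F_2[\Gamma/\langle\sigma_\p\rangle]$, with basis $(e_g)$, and put $c=c_\p(e_1)$. By functoriality, $b(\p,\q)+b(\q,\p)$ equals $\Lambda(c(\Fr_\q))$ plus a function of the colours, where
\[\Lambda(e_g)=\langle gx_\p+x_\q,\,gy_\p+y_\q\rangle.\]
The functional $\Lambda$ is $\sigma_\q$-invariant, so we may take $\psi_\p=\Lambda\circ c$. Its residue at $g\p$ is $\Lambda(e_g)$.

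For (iii), put $\alpha(g)=\langle gx_\p+x_\p,y_\p\rangle$. This function is $\langle\sigma_\p\rangle$-bi-invariant and vanishes at $1$. The hypothesis says that $\alpha(g)=\alpha(g^{-1})$. So $[e_g,e_h]=\alpha(h^{-1}g)$ defines a $\Gamma$-invariant alternating form on $N$, and $b(\p,\p)=[c(\Fr_\p),e_1]$.

We now argue as with the theta groups of \cite[\S4]{PR}. Let $\tilde N$ be the central extension of $N$ by $\{\pm1\}$ generated by involutions $\tilde e_g$ with commutators $(-1)^{[e_g,e_h]}$. The group $\Gamma$ acts on it by permuting the $\tilde e_g$. A cocycle representing $c$ gives a homomorphism $G_F\to N\rtimes\Gamma$. Let $o\in H^2(F,\{\pm1\})$ be the obstruction to lifting it to $\tilde N\rtimes\Gamma$.

The invariants of $o$ vanish outside $\Sigma\cup\{p\}$, and at $\Sigma$ they depend only on the colour. At $p$, a lift is tame and sends $\iota$ to an involution $\pm\tilde e_1$. So a lift exists exactly when a lift of $(c(\Fr_\p),\sigma_\p)$ commutes with $\tilde e_1$, that is, when $b(\p,\p)=0$. The invariants of $o$ sum to zero, which proves (iii).
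\end{proof}

\begin{cor}\label{restricted}
In the proof of Theorem \ref{C}, the spaces $\cV_T$, $\cV'_T$ and the pairing between them are determined up to isomorphism by $T$, the types of the marked primes, and the images of $d$ at $\Sigma$.
\end{cor}

\begin{proof}
These data determine $\chi_0$ at $\Sigma$. They therefore determine $\chi_0$, as the $\Sigma$-class group is trivial. An element of $\cV'$ is given by its components at $\Sigma$ and its residues $\mathbf y\in\cY$. The primes $p\mid d$ contribute $B(\xi,\mathbf y)$ to the pairing. On $\cV_T\times\cV'_T$ we have $gx_\p+x_\q\in T$ and $gy_\p+y_\q\in T^\perp$. So no primes are linked, and Lemma \ref{recip} applies.
\end{proof}

\section{Proof of Theorem \ref{first}}\label{proof}

Since $1\le N_0(d)\ll1$, we may assume that $W\ne0$.

\subsection{A truncated count}
Fix $0<\epsilon<1$ and put $Y=\exp((\log X)^\epsilon)$. Call $\p$ \emph{large} if $|\p|>Y$. Given $d$ and a marking $S$, a \emph{candidate} is a class $\xi=(\xi_0,\mathbf x)$ of span $W$ which satisfies the conditions at $\Sigma$ and has $\mathbf x\in\prod R_\p$. Thus $N_W(d)$ is the sum of \eqref{fourier} over the candidates.

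Call $\q\in S$ \emph{popular} if it is large and at least three large $\p\in S$ have $x_\p=x_\q$. Let $\cY_0(\mathbf x)$ be the set of $\mathbf y\in\cY$ for which no popular prime is linked to another prime of $S$. For fixed $\mathbf x$, these conditions and the function $B$ are linear in $\mathbf y$. Hence
\[I(\xi):=\frac1{\#\cY}\sum_{\mathbf y\in\cY_0(\mathbf x)}(-1)^{B(\xi,\mathbf y)}\]
equals $\#\cY_0/\#\cY$ if $B(\xi,\cdot)$ vanishes on $\cY_0$, and equals $0$ otherwise. Let $N^0_W(d,S)$ be the sum of $I(\xi)$ over the candidates.

\subsection{The discarded terms}
The next lemma is of a standard kind; compare \cite[\S5]{FIMR} and \cite[\S5]{S1}.

\begin{lemma}\label{bilinear}
Fix two linked colours. There is $c>0$ such that, for $4\le Z^2\le X'\le X$ and coefficients $|\alpha_\p|,|\beta_\q|\le1$,
\[\sum_{\p,\q}\alpha_\p\beta_\q(-1)^{b(\p,\q)+b(\q,\p)}\ll X'Z^{-c}(\log X)^2.\]
The sum is over primes given these colours, with $p\ne q$, $|\p|,|\q|>Z$ and $|\p||\q|\le X'$.
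\end{lemma}

\begin{proof}
First consider the sum $\mathcal S$ over a box $|\p|\le U$, $|\q|\le V$. By symmetry assume $U\le V$. View $(-1)^{\psi_\p}$ as a Hecke character $\Psi_\p$ of $F_{\sigma_\q}$, modulo $p$ times a fixed modulus. If $p\ne p'$ then $\Psi_\p\Psi_{\p'}$ is non-principal.

By Landau \cite{La}, a non-principal character modulo $\mathfrak m$ has sum $\ll N\mathfrak m\cdot x^{1-\eta_0}$ over the ideals of norm at most $x$, for some $\eta_0>0$. Apply H\"older's inequality with exponent $r$ in $\p$, expand the $r$-th power as a sum over ideals, and apply Cauchy--Schwarz. For $r$ large and fixed, this gives
\[|\mathcal S|^{2r}\ll U^{2r-2}V^r\sum_{\p,\p'}\Big|\sum_{N\mathfrak b\le V^r}\Psi_\p\Psi_{\p'}(\mathfrak b)\Big|\ll U^{2r-2}V^{2r}\big(U+U^{O(1)}V^{-r\eta_0}\big)\ll U^{2r-1}V^{2r}.\]
Thus $\mathcal S\ll UV\min(U,V)^{-3c}$, with $c=1/(6r)$.

Now cut both ranges into intervals of ratio $1+Z^{-c}$. There are $O(Z^{2c}(\log X)^2)$ boxes inside the region, and each contributes $O(X'Z^{-3c})$. For the remaining pairs, $|\p||\q|$ lies in an interval of length $O(X'Z^{-c})$. Each integer arises from $O(1)$ pairs.
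\end{proof}

We also need three classical facts on primitive non-trivial Hecke characters $\Psi$ of finite order of a fixed field, with conductor of norm at most $Q$.
\begin{enumerate}
\item[(a)] If $\log Q\le\sqrt{\log x}$, the sum of $\Psi$ over the primes of norm at most $x$ is $\ll x^\beta+xe^{-c\sqrt{\log x}}$. The first term occurs only if $L(s,\Psi)$ has an exceptional real zero $\beta$ \cite[Theorems 5.13 and 5.35]{IK}.
\item[(b)] At most one such $\Psi$ has a real zero $\beta>1-c/\log Q$, and it is quadratic \cite[Theorem 1.9]{We}.
\item[(c)] For every $\eta>0$, such a zero has $1-\beta\gg_\eta(N\mathfrak f)^{-\eta}$, where $\mathfrak f$ is the conductor \cite{Fo}.
\end{enumerate}

\begin{proposition}\label{discard}
Let $f$ be local with respect to $L$ and $\Sigma$, with $f\ll C^{\omega}$ for some $C$. Then for every $k$,
\[\sum_df(d)\sum_Sw_S\big(N_W(d)-N^0_W(d,S)\big)\ll_kX(\log X)^{-k}.\]
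\end{proposition}

\begin{proof}
The left side is a sum over $\chi_0$, $\xi_0$ and coloured sets $S$ with $\mathbf y\notin\cY_0$. Fix $\chi_0$ and $\xi_0$. As in Lemma \ref{poisson}, the terms with $\#S>C'\ell$ are acceptable once $C'$ is large.

Put $Z=\exp(\ell^2)$, and call $\p$ \emph{tiny} if $|\p|\le Z$. The \emph{profile} of $S$ records the numbers of tiny, of large and of other primes of each colour. There are $\ell^{O(1)}$ profiles. The profile determines whether $\xi$ is a candidate and whether $\mathbf y\in\cY_0$. It also determines $u=|d|/|S|$, and the factor $f(d)w_S/\#\cY\ll(\log X)^{O(1)}$. So it suffices to show, for one profile with $\mathbf y\notin\cY_0$, that the sum of $(-1)^B$ over $|S|\le X/u$ saves every power of $\log X$.

We remove one or two primes of specified colour and size range from $S$, leaving a set $S'$. Summing over $S'$ and the removed primes counts every $S$ equally often. Put $X'=X/(u|S'|)$. Since $\sum_{S'}1/|S'|\ll(\log X)^{O(1)}$, it is enough to save every power of $\log X$ over $X'$ in the inner sum.

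\emph{Case 1: some large prime is linked to another prime that is not tiny.} Remove such a pair. All terms of $B$ other than $b(\p,\q)+b(\q,\p)$ can be absorbed into the coefficients. Lemma \ref{bilinear} then gives the saving.

\emph{Case 2: there is no such pair.} Then some popular $\q$ is linked to at least one other prime, and all such primes are tiny. There are three large primes $\q_1=\q,\q_2,\q_3$ with the same $x$, and no two of them are linked. Add the relations $\langle gx+x,gy_{\q_i}+y_{\q_j}\rangle=0$ for $(i,j)=(1,2),(3,2),(3,1)$. This shows that $\q$ is not linked to itself.

Remove $\q$. By Lemma \ref{recip}, $B$ equals $\psi(\Fr_\q)$ plus a constant, where $\psi=\sum_{\p\in S'}\psi_\p$. The character $\psi$ is ramified at some prime outside $\Sigma$, and its conductor has norm at most $\exp(O(\ell^3))$.

Detect the type of $\q$ by characters of $\Gal(L_\sigma/F_\sigma)$, which are unramified outside $\Sigma$. The inner sum becomes $O(1)$ sums of non-trivial Hecke characters over the primes of $F_\sigma$ with norm in $(Y,X']$. The error is $O(\sqrt{X'})$, from primes of higher degree and primes above those of $S'$. By (a), these sums are acceptable unless the character has a real zero $\beta>1-(\log X)^{-\epsilon/2}$.

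By (b), each field $F_\sigma$ has at most one such character. Let $\mathfrak e$ be the product of the $p\notin\Sigma$ above which it ramifies. By (c), $N\mathfrak e$ exceeds every fixed power of $\log X$. The character occurs only when $S'$ contains a prime above each $p\mid\mathfrak e$. The trivial bound for these terms is $X(\log X)^{O(1)}(N\mathfrak e)^{-1/2}$, which is acceptable.
\end{proof}

\subsection{Bounds for the truncated count}

\begin{proposition}\label{pointwise}
There are constants $C>1$, $0<\vartheta<1$ and $c>0$, independent of $\epsilon$, with the following properties. Put $r(d)=C^{\omega_{\le Y}(d)}\vartheta^{\omega_1(d)}$.
\begin{enumerate}
\item[(i)] $N^0_W(d,S)\ll2^{t_W(d)}(1+r(d))$.
\item[(ii)] If $S$ is even, then $N^0_M(d,S)\ge2^{t_M(d)}\big(c-O(r(d))\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) All residues of a candidate lie in one coset $m+W$. Fix this coset and $\xi_0$. The image of $\xi$ in $H^1(F,M/W)$ is then independent of $\mathbf x$.

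The space $\cY_1=\prod(R'_\p\cap W^\perp)$ is contained in $\cY_0$. So $I(\xi)\ne0$ forces
\[\langle\partial_\p x_\p,y\rangle=\langle\xi(\phi_\p),y\rangle\qquad\text{for all }\p\in S,\ y\in R'_\p\cap W^\perp,\]
and the right side does not depend on $\mathbf x$. Let $\mathcal X_\p$ be the set of solutions $x_\p\in R_\p\cap(m+W)$. It is empty or a coset of the projection of $\cL_\p(W)$ to $W^{\sigma_\p}$. The analogue of $R'_\p$ for $W$ is $R'_\p/(R'_\p\cap W^\perp)$. Applying \eqref{ratio} to $W$, we get
\begin{equation}\label{volume}
\frac{\#\cY_1}{\#\cY}\prod_\p\#\mathcal X_\p\le2^{t_W(d)}.
\end{equation}

Call $\mathbf x$ \emph{rich} if each element of $m+W$ equals $x_\p$ for at least three large $\p$. Choose $S_0\subseteq S$ containing one prime for each value taken by $\mathbf x$, popular whenever possible. Suppose that $\mathbf y\in\cY_0$ vanishes on $S_0$, and let $\q\notin S_0$. If $\q$ is popular or $\mathbf x$ is rich, then $\langle gx_\p+x_\q,y_\q\rangle=0$ for all $\p\in S_0$ and $g\in\Gamma$. The vectors $gx_\p+x_\q$ span $W$, so $y_\q\in W^\perp$.

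At most $\omega_{\le Y}(d)+2\#M$ primes are not popular. So $[\cY_0:\cY_1]$ is $O(1)$ for rich $\mathbf x$, and $O((\#M)^{\omega_{\le Y}(d)})$ in general.

If $\sigma_\p=1$, then $\mathcal X_\p$ is empty or all of $m+W$, by \eqref{ratio}. There are $n'\ge\omega_1(d)-\omega_{\le Y}(d)$ large primes of this kind. So the proportion of $\prod\mathcal X_\p$ that is not rich is
\begin{equation}\label{poor}
\ll(1+n')^2(1-1/\#W)^{n'}\ll\vartheta^{n'}
\end{equation}
for a suitable $\vartheta<1$. With \eqref{volume}, this gives (i) for $C=\#M/\vartheta$.

(ii) Call $\mathbf x\in\prod R_\p$ \emph{balanced} if the number of primes with each given type and value of $x_\p$ is divisible by $4$. Group the primes of each type into blocks of four. For uniformly random $\mathbf x$, the counts modulo $4$ within a type perform a random walk on a finite group, with one step per block. Each step is zero with positive probability, so the return probabilities are bounded below. Hence a proportion at least $c>0$ of all $\mathbf x$ is balanced. By \eqref{poor}, a proportion at least $c-O(r(d))$ is balanced and rich.

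Take such an $\mathbf x$, with $\xi_0=0$. Then $\xi$ has span $M$ and is locally trivial at $\Sigma$, so it is a candidate. Let $\mathbf y\in\cY_0$, and suppose that $x_\p=x_{\p'}$. For each $x'\in M$ there is a popular $\q\ne\p,\p'$ with $x_\q=x'$. It is linked to neither $\p$ nor $\p'$, so $\langle x_\p+x',y_\p+y_{\p'}\rangle=0$. Thus $y_\p=y_{\p'}$.

So $y_\p$ is a function of $x_\p$. Any two primes, equal or not, have the same values $(x,y)$ as two distinct popular primes. Hence no primes are linked at all. By Lemma \ref{recip}, $B$ is then an $\F_2$-linear combination of the numbers $n_i$, $n_in_j$ and $\binom{n_i}2$, where $n_i$ counts the primes of colour $i$. Each $n_i$ is divisible by $4$, so $B=0$. Therefore $I(\xi)\ge1/\#\cY$. All other terms $I(\xi)$ are non-negative, and (ii) follows from \eqref{ratio}.
\end{proof}

\subsection{Completing the argument}
Choose $\epsilon$ by applying Lemma \ref{poisson}(ii) to the moderate weight $f2^{t_W}$. Propositions \ref{discard} and \ref{pointwise}(i) give the upper bound in Theorem \ref{first}. The error in Proposition \ref{discard} is negligible, since $\sum f2^{t_W}\gg X/\log X$.

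The map $\Sel_d(W)\to\Sel_d(M)$ preserves spans and has bounded kernel. So for the lower bounds we may assume that $M=W$. Apply Proposition \ref{discard} to the product of $f$ and the indicator of $\mathcal H$. Use Proposition \ref{pointwise}(ii) for even markings, and $N^0_M\ge0$ for the others. With Lemma \ref{poisson}(ii), this gives \eqref{refined}. Taking $\mathcal H$ to be all twists, Lemma \ref{poisson}(i) gives the remaining lower bound. \qed

\end{document}
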